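\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Ren}{\operatorname{R}_2}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tpi}{\tilde\pi}

\title{A Short Proof of Fast Mixing for Data Augmentation Algorithms:\\
Bayesian Probit, Logit, and Lasso Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the mixing time bounds of Lee and Zhang for the data augmentation
algorithms ProbitDA, LogitDA, and LassoDA from the Pr\'ekopa--Leindler
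inequality. Let $\kappa=\lambda_{\max}(XBX^T)$, where $X$ is the design matrix
and $B$ the prior covariance. One application of the inequality shows that
ProbitDA and LogitDA contract KL divergence by the factor $\kappa/(1+\kappa)$ at
every step. From an $\eta$-warm start this gives mixing time
$\mathcal O((1+\kappa)\log(\log\eta/\epsilon))$ in TV and KL for both algorithms,
and the same lemma gives it in $\chi^2$ for ProbitDA. The proof involves no
conductance, isoperimetry, or transport maps. The remaining case stated by Lee and
Zhang, LogitDA in $\chi^2$, is false. We give a one-dimensional counterexample and
show that the bound becomes true after adding a term of order
$\sqrt{\kappa\log\eta}$, which cannot be improved. For LassoDA, a second
application of the inequality gives
$\mathcal O((n+d)^2\log(\eta/\epsilon))$ for all data, in place of
$\mathcal O(d^2(d\log d+n\log n)^2\log(\eta/\epsilon))$ for polynomially bounded
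data.
\end{abstract}

\section{Introduction}

Many Bayesian posteriors become easy to handle once a latent variable is added to
the model. A data augmentation (DA) algorithm exploits this by alternating two
exact draws,
\begin{equation}\label{e:da}
 z^{(k+1)}\sim\pi(z\mid\beta^{(k)}),\qquad
 \beta^{(k+1)}\sim\pi(\beta\mid z^{(k+1)}),
\end{equation}
where $\beta$ is the parameter and $z$ is latent. The standard examples are the
samplers for probit regression (ProbitDA, \cite{AC}), logistic regression
(LogitDA, \cite{PSW}), and the Bayesian Lasso (LassoDA, \cite{PC,RSKZ}). Lee and
Zhang \cite{LZ} gave polynomial, non-asymptotic bounds on the mixing times of all
three. The purpose of this paper is to reach those bounds by a much shorter route.

\subsection{Past work on mixing times of DA algorithms}

Geometric ergodicity of the three chains was established by drift and minorization
arguments \cite{RH,CH,KH,RSKZ}. The quantitative bounds of \cite{LZ} rest on
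conductance. For ProbitDA and LogitDA, that proof combines a log-isoperimetric
inequality, an overlap estimate, and the conductance profile method of
\cite{CDWY}, adapted to non-lazy chains. For LassoDA it uses Milman's transference
principle for isoperimetric inequalities \cite{Mil}, an estimate of the partition
function, and a case analysis of inverse Gaussian laws. Cui and Qin \cite{CQ} carry
the transference approach over to Lasso models with other likelihoods. Goyal,
Deligiannidis, and Kantas \cite{GDK} develop conductance bounds for general Gibbs
samplers.

The simplest earlier proof that we know of is due to Ascolani and Zanella
\cite{AZ} and covers ProbitDA. They obtain $(2+\kappa)\log(\KL/\epsilon)$ steps in
KL and $(3+2\kappa)\log(\chi^2/\epsilon)$ steps in $\chi^2$, where $\KL$ and
$\chi^2$ are the initial divergences. The second bound is logarithmic rather than
doubly logarithmic in the warmness. Their argument extends the entropy contraction
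theorem of \cite{ALZ}, which is proved with triangular transport maps. It relies on
the joint law of $(\beta,z)$ being log-concave, which fails for LogitDA. For the
variational counterparts of ProbitDA and LogitDA, Caprio, Corenflos, and Power
\cite{CCP} prove Wasserstein contraction from functional inequalities.

\subsection{A Pr\'ekopa--Leindler method for DA algorithms}

Let $\pi$ be the posterior, $K_\beta$ the law of $z$ given $\beta$, and $P$ the
transition kernel of the parameter in \eqref{e:da}. Write
$\Ren=\log(1+\chi^2)$ for the R\'enyi divergence of order two. As in \cite{LZ}, we
impose conditions only on $\pi$ and on the first half of the update.

\begin{theorem}[Contraction for DA chains]\label{t:general}
Suppose that $\pi\propto e^{-V}$ on $\R^d$, where $V(\beta)-|\beta|^2/2$ is
convex, and let $L>0$.
\begin{enumerate}
\item[(a)] If $\KL(K_\beta\|K_{\beta'})\le\frac L2|\beta-\beta'|^2$ for all
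$\beta,\beta'$, then for every $\nu$,
\[
 \KL(\nu P\|\pi)\le\Big(1-\frac1{1+L}\Big)\KL(\nu\|\pi).
\]
\item[(b)] If $\Ren(K_\beta\|K_{\beta'})\le L|\beta-\beta'|^2$ for all
$\beta,\beta'$, then for every $\nu$ with $d\nu/d\pi$ bounded,
\[
 \Ren(\nu P\|\pi)\le\Big(1-\frac1{2+2L}\Big)\Ren(\nu\|\pi).
\]
\end{enumerate}
\end{theorem}

Earlier treatments convert a KL bound as in (a) into an overlap bound by Pinsker's
inequality. We instead keep it and dualize it. The dual inequality is exactly the
hypothesis of a known consequence of Pr\'ekopa--Leindler, Lemma~\ref{l:hj} below.

The ingredients are classical. Lemma~\ref{l:hj} is a case of the
hypercontractivity of Hamilton--Jacobi equations of Bobkov, Gentil, and Ledoux
\cite{BGL}, and its proof follows \cite{Mau,BL}. The dual forms of the two
hypotheses are Wang's log-Harnack and Harnack inequalities \cite{W97,W10}, whose
link with hypercontractivity is well known for diffusions; see \cite{AltC} for the
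duality in discrete time. When $K$ adds Gaussian noise, contraction estimates of
this kind appear in the analysis of the proximal sampler \cite{CCSW}.

\subsection{Our contributions}

\begin{enumerate}
\item We prove five of the six assertions of \cite[Theorem 3.1]{LZ}, with explicit
constants, from Theorem~\ref{t:general} (Sections~\ref{s:general}
and~\ref{s:binary}).
\item We show that the sixth assertion is false and prove a corrected version
(Appendix~\ref{s:chi}). The other proofs do not depend on this part.
\item We prove a stronger form of \cite[Theorem 3.3]{LZ} on LassoDA
(Section~\ref{s:lasso}). This proof still passes through conductance. A scaling
identity replaces the partition function estimate, a monotonicity property
replaces the inverse Gaussian calculations, and a direct argument replaces the
transference principle.
\end{enumerate}
Table~\ref{tab} lists the bounds. Statement numbers for \cite{LZ} refer to the
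version in which Theorem 3.1 treats ProbitDA and LogitDA together.

\begin{table}[t]
\centering
\caption{Mixing times from an $\eta$-warm start, up to universal constants. Here
$\Lambda=\log(2\log(e\eta)/\epsilon)$, and $\alpha$ is the shape parameter of the
variance prior.}\label{tab}
\medskip
\begin{tabular}{llll}\toprule
Algorithm & Distance & Mixing time & Theorem\\\midrule
ProbitDA & TV, KL, $\chi^2$ & $(1+\kappa)\Lambda$ & \ref{t:binary}\\
LogitDA & TV, KL & $(1+\kappa)\Lambda$ & \ref{t:binary}\\
LogitDA & $\chi^2$ & $(1+\kappa)\Lambda+\sqrt{\kappa\log\eta}$ & \ref{t:chi}\\
LassoDA & TV, KL, $\chi^2$ & $(n+d+\alpha)^2\log(\eta/\epsilon)$ & \ref{t:lasso}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Notations}\label{s:notation}

The letter $c$ denotes a positive universal constant and $|\cdot|$ the Euclidean
norm. Conditioning on the data is suppressed.

Let $\tpi=\pi K$ be the posterior law of $z$, and let $K^*$ be the kernel that
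draws the parameter given $z$, so that $P=KK^*$. We write
$Kg(\beta)=\int g\,dK_\beta$. The operators $K:L^2(\tpi)\to L^2(\pi)$ and $K^*$
are conditional expectations and are adjoint to each other. If $\nu$ has density
$f$ with respect to $\pi$, then $\nu K$ has density $g=K^*f$ with respect to
$\tpi$, and $\nu P$ has density $Kg$ with respect to $\pi$. The norm
$\|\cdot\|_p$ of a function is taken under $\pi$ or $\tpi$, according to its
argument. For a vector, $\|\cdot\|_1$ is the $\ell_1$ norm.

\medskip
Section~\ref{s:setup} defines the chains, Section~\ref{s:main} states the results,
Section~\ref{s:proofs} contains the proofs, and Section~\ref{s:end} concludes.

\section{Problem setup}\label{s:setup}

\subsection{Mixing time with a warm start}

A law $\nu$ is \emph{$\eta$-warm} if $\nu\le\eta\pi$. In that case
$\KL(\nu\|\pi)\le\Ren(\nu\|\pi)\le\log\eta$. For $\dd\in\{\TV,\KL,\chi^2\}$,
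$\eta\ge1$, and $\epsilon\in(0,1)$, let $t^{\dd}(\eta,\epsilon)$ be the least
$k\ge0$ such that $\dd(\nu P^k,\pi)\le\epsilon$ for all $\eta$-warm $\nu$. In each
model below, $X\in\R^{n\times d}$ is the design matrix, with rows $x_i^T$.

\subsection{ProbitDA}

The responses are $y_i\sim\operatorname{Ber}(\Phi(x_i^T\beta))$, where $\Phi$ is
the standard normal distribution function, and the prior is $\mathcal N(b,B)$.
Given $\beta$, the $z_i$ are independent with laws $q_{\psi_i}$, where
$\psi_i=x_i^T\beta$. Here $q_\psi$ is $\mathcal N(\psi,1)$ conditioned to be
positive if $y_i=1$ and negative if $y_i=0$. With the corresponding choice of sign,
\begin{equation}\label{e:tn}
 q_\psi(dz)=e^{\psi z-A(\psi)}q_0(dz),\qquad
 A(\psi)=\frac{\psi^2}2+\log\big(2\Phi(\pm\psi)\big).
\end{equation}

\subsection{LogitDA}

The model is the same, with $\Phi$ replaced by $l(\psi)=e^\psi/(1+e^\psi)$. The
latent laws are now the P\'olya--Gamma laws $q_\psi=\PG(1,\psi)$. By \cite{PSW},
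\begin{equation}\label{e:pg}
 q_\psi(dz)=\cosh(\psi/2)\,e^{-z\psi^2/2}\,q_0(dz),\qquad
 m(\psi):=\int z\,q_\psi(dz)=\frac{\tanh(\psi/2)}{2\psi}\le\frac14 .
\end{equation}

\subsection{LassoDA}

The parameter is $(\beta,v)\in\R^d\times(0,\infty)$. Given the centered response
$\tilde y$ and hyperparameters $\lambda,\alpha,\xi>0$, the posterior is
\begin{equation}\label{e:lasso}
 \pi(\beta,v)\propto v^{-(n+d+2\alpha+1)/2}
 \exp\Big(-\frac{|\tilde y-X\beta|^2}{2v}
 -\frac{\lambda\|\beta\|_1}{\sqrt v}-\frac\xi v\Big).
\end{equation}
Given $(\beta,v)$, the variables $1/z_1,\dots,1/z_d$ are independent and inverse
Gaussian, with means $\lambda\sqrt v/|\beta_j|$ and shape $\lambda^2$. Their law
depends only on $\varphi=\lambda\beta/\sqrt v$. Writing out the density gives
\begin{equation}\label{e:ig}
 K_\varphi(dz)=\exp\Big(\|\varphi\|_1
 -\sum_{j=1}^d\frac{\varphi_j^2}{2\lambda^2z_j}\Big)K_0(dz).
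\end{equation}
The second half of the update draws $(\beta,v)$ jointly given $z$.

\section{Main results}\label{s:main}

\paragraph{Mixing time of ProbitDA and LogitDA.}
Assume $X\ne0$, and set
\[
 \kappa=\lambda_{\max}(XBX^T)\le\|X\|_{\op}^2\lambda_{\max}(B),\qquad
 \Lambda=\log\frac{2\log(e\eta)}{\epsilon}.
\]

\begin{theorem}\label{t:binary}
Consider ProbitDA with $\dd\in\{\TV,\KL,\chi^2\}$, or LogitDA with
$\dd\in\{\TV,\KL\}$. For all $X,y,b,B$, all $\eta\ge1$, and all
$\epsilon\in(0,1)$,
\[
 t^{\dd}(\eta,\epsilon)\le\big\lceil 2(1+\kappa)\Lambda\big\rceil .
\]
\end{theorem}

When $\|X\|_{\op}^2\lambda_{\max}(B)\ge1$ and $\eta\ge3$, the right side is at most
\begin{equation}\label{e:LZ}
 c\,\|X\|_{\op}^2\lambda_{\max}(B)\log\frac{\log\eta}{\epsilon},
\end{equation}
which is the bound of \cite[Theorem 3.1]{LZ}. Some such convention is needed to
read \eqref{e:LZ}, since the expression tends to zero with $X$ and is negative for
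$\eta$ near $1$.

The bound \eqref{e:LZ} is also stated in \cite{LZ} for LogitDA in $\chi^2$. Part
(b) of the next theorem disproves this, already for $\kappa=1$.

\begin{theorem}\label{t:chi}
Consider LogitDA, and let $\epsilon\in(0,1)$.
\begin{enumerate}
\item[(a)] For all $X,y,b,B$ and $\eta\ge1$,
$\;t^{\chi^2}(\eta,\epsilon)\le
c\big((1+\kappa)\Lambda+\sqrt{\kappa\log\eta}\,\big)$.
\item[(b)] For every $\kappa\ge1$ and $\eta\ge e^{13\kappa}$, there is a model with
$n=d=1$, $X=1$, and $B=\kappa$ in which
$\;t^{\chi^2}(\eta,\epsilon)\ge\sqrt{\kappa\log\eta}/200$.
\end{enumerate}
\end{theorem}

In particular, \eqref{e:LZ} does hold in this case when $\log\eta\le\kappa$. The
discrepancy comes from \cite[Lemma 4.6]{LZ}. Its lower bound on the conductance
profile tends to infinity for small sets, although the profile never exceeds one.
Valid bounds of that type are capped by a constant (see \cite[Lemma 15]{ALPW}), and
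the cap adds a term of order $\log\eta$ to the resulting mixing time. The TV and KL
bounds in \cite{LZ} are deduced from the $\chi^2$ bound, so
Theorem~\ref{t:binary} also closes a gap in their proof.

\paragraph{Mixing time of LassoDA.}

\begin{theorem}\label{t:lasso}
Suppose that $n\ge2-2\alpha$, and let $\dd\in\{\TV,\KL,\chi^2\}$. For all $X$ and
$y$, all $\lambda,\alpha,\xi>0$, all $\eta\ge1$, and all $\epsilon\in(0,1)$,
LassoDA satisfies
\[
 t^{\dd}(\eta,\epsilon)\le c\,(n+d+\alpha)^2\log\frac\eta\epsilon .
\]
\end{theorem}

For fixed prior parameters and $(n,d)\ne(1,1)$, this implies the TV bound
$\mathcal O(d^2(d\log d+n\log n)^2\log(\eta/\epsilon))$ of
\cite[Theorem 3.3]{LZ}, without its growth conditions on $X$ and $y$.

\section{Proofs}\label{s:proofs}

\subsection{Proof strategy overview and preliminaries}

Besides the data processing inequality and the comparisons
$2\TV^2\le\KL\le\Ren\le\chi^2$, this section uses three standard facts. The third
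is needed only for LassoDA.

\paragraph{Pr\'ekopa--Leindler inequality \cite{Gar}.}
Let $\theta\in(0,1)$, and let $f_0,f_1,f\ge0$ be measurable functions on a
Euclidean space. If $f((1-\theta)u+\theta w)\ge f_0(u)^{1-\theta}f_1(w)^\theta$
for all $u,w$, then $\int f\ge(\int f_0)^{1-\theta}(\int f_1)^\theta$.

\paragraph{Variational formula for KL.}
For probability measures $\mu,\mu'$ and $f\in L^1(\mu)$,
\begin{equation}\label{e:gibbs}
 \int f\,d\mu-\log\int e^f\,d\mu'\le\KL(\mu\|\mu'),
\end{equation}
and the supremum of the left side over bounded $f$ equals the right side.

\paragraph{Cheeger's inequality \cite{LS}.}
Let $\tilde P$ be a Markov kernel that is reversible with respect to $\tpi$. If
$\int_A\tilde P(z,A^c)\,\tpi(dz)\ge\phi\,\tpi(A)$ whenever $\tpi(A)\le1/2$, then
$\tilde P$ has spectral gap at least $\phi^2/8$.

\subsection{Proof of Theorem~\ref{t:general}}\label{s:general}

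Both parts follow from one lemma.

\begin{lemma}[\cite{BGL}]\label{l:hj}
Let $\pi$ be as in Theorem~\ref{t:general} and let $M>0$. If measurable
$F,G\ge0$ satisfy $F(\beta)\le G(\beta')\,e^{M|\beta-\beta'|^2/2}$ for all
$\beta,\beta'$, then $\|F\|_{1+1/M}\le\|G\|_1$.
\end{lemma}

\begin{proof}
Put $\theta=1/(1+M)$ and $\beta'=(1-\theta)\beta+\theta w$. Then
$M|\beta-\beta'|^2=\theta(1-\theta)|\beta-w|^2$, so strong convexity of $V$ gives
\[
 \pi(\beta')\ge\pi(\beta)^{1-\theta}\pi(w)^\theta\,e^{M|\beta-\beta'|^2/2}.
\]
Hence $(G\pi)(\beta')\ge(F^{1/(1-\theta)}\pi)(\beta)^{1-\theta}\,\pi(w)^\theta$
for all $\beta,w$. Apply Pr\'ekopa--Leindler, noting that $1/(1-\theta)=1+1/M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
(a) Let $f$ be a bounded function of $z$, and let $p=1+1/L$. By \eqref{e:gibbs}
and the hypothesis,
\[
 Kf(\beta)\le\log Ke^f(\beta')+\tfrac L2|\beta-\beta'|^2 .
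\]
Lemma~\ref{l:hj} with $M=L$ gives $\|e^{Kf}\|_p\le\|Ke^f\|_1=\|e^f\|_1$. Applying
\eqref{e:gibbs} to $pKf$, we get
\[
 \int f\,d(\nu K)=\int Kf\,d\nu
 \le\frac1p\KL(\nu\|\pi)+\log\|e^{Kf}\|_p
 \le\frac1p\KL(\nu\|\pi)+\log\int e^f\,d\tpi .
\]
The supremum over $f$ yields $\KL(\nu K\|\tpi)\le\KL(\nu\|\pi)/p$. Finally,
$\KL(\nu P\|\pi)\le\KL(\nu K\|\tpi)$ by data processing.

(b) Let $g=d(\nu K)/d\tpi$ and $h=Kg=d(\nu P)/d\pi$, and now let $p=2+1/L$. By
Cauchy--Schwarz,
\[
 h(\beta)^2=\Big(\int g\,\frac{dK_\beta}{dK_{\beta'}}\,dK_{\beta'}\Big)^2
 \le K(g^2)(\beta')\,e^{L|\beta-\beta'|^2}.
\]
Lemma~\ref{l:hj} with $M=2L$ gives $\|h\|_p\le\|g\|_2$. Jensen's inequality under
the probability measure $h\pi$ gives $\|h\|_2^2\le\|h\|_p^{p/(p-1)}$. Therefore
\[
 \Ren(\nu P\|\pi)=\log\|h\|_2^2\le\frac p{2(p-1)}\log\|g\|_2^2
 =\frac{2L+1}{2L+2}\Ren(\nu K\|\tpi)\le\frac{2L+1}{2L+2}\Ren(\nu\|\pi).\qedhere
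\]
\end{proof}

\subsection{Proof of Theorem~\ref{t:binary}}\label{s:binary}

Replace $\beta$ by $B^{-1/2}\beta$ and $X$ by $XB^{1/2}$. This changes neither
divergences nor warmness, so we may assume that $B=I$ and $\|X\|_{\op}^2=\kappa$.
Since $\Phi$ and $l$ are log-concave, $\pi$ satisfies the assumption of
Theorem~\ref{t:general}. Both $\KL$ and $\Ren$ are additive over the independent
coordinates of $z$, and $\sum_i(\psi_i-\psi_i')^2\le\kappa|\beta-\beta'|^2$. It
therefore suffices to compare $q_\psi$ with $q_{\psi'}$. The two KL bounds below
also appear in \cite{LZ}.

\paragraph{ProbitDA.}
In \eqref{e:tn} we have $A''\le1$, because $\log\Phi$ is concave. Thus
\begin{align*}
 \KL(q_\psi\|q_{\psi'})&=A(\psi')-A(\psi)-A'(\psi)(\psi'-\psi)
 \le\tfrac12(\psi-\psi')^2,\\
 \Ren(q_\psi\|q_{\psi'})&=A(2\psi-\psi')-2A(\psi)+A(\psi')\le(\psi-\psi')^2 .
\end{align*}
Both parts of Theorem~\ref{t:general} apply with $L=\kappa$.

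\paragraph{LogitDA.}
The function $C(\psi)=\log\cosh(\psi/2)$ is convex, and $C'(\psi)=\psi m(\psi)$.
Hence $C(\psi)-C(\psi')\le-\psi m(\psi)(\psi'-\psi)$, and \eqref{e:pg} gives
\[
 \KL(q_\psi\|q_{\psi'})=C(\psi)-C(\psi')+\frac{m(\psi)}2(\psi'^2-\psi^2)
 \le\frac{m(\psi)}2(\psi-\psi')^2\le\frac18(\psi-\psi')^2 .
\]
Theorem~\ref{t:general}(a) applies with $L=\kappa/4$, and so also with $L=\kappa$.

\paragraph{Conclusion.}
Let $\nu$ be $\eta$-warm and $k\ge2(1+\kappa)\Lambda$. Every iterate of $\nu$ is
again $\eta$-warm. For both algorithms,
$\KL(\nu P^k\|\pi)\le e^{-2\Lambda}\log\eta\le\epsilon^2$, which settles KL and
TV. For ProbitDA,
$\Ren(\nu P^k\|\pi)\le e^{-\Lambda}\log\eta\le\epsilon/2\le\log(1+\epsilon)$,
which settles $\chi^2$.\qed

\subsection{Proof of Theorem~\ref{t:lasso}}\label{s:lasso}

Let $\mu$ be the posterior law of $\varphi=\lambda\beta/\sqrt v$, and put
$N=n+d+2\alpha-1$. This change of variables is due to Park and Casella \cite{PC},
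and its use for mixing times to \cite{LZ}. The first lemma collects everything we
need about the model.

\begin{lemma}\label{l:facts}
The following hold.
\begin{enumerate}
\item[(i)] $\mu((1-\theta)S+\theta D)\ge\mu(S)^{1-\theta}\mu(D)^\theta$ for closed
$S$, compact $D$, and $\theta\in(0,1)$.
\item[(ii)] $\int e^{\|\varphi\|_1/2}\,d\mu\le2^N$.
\item[(iii)] $\TV(K_\varphi,K_{\varphi'})\le\|\varphi-\varphi'\|_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho=v^{-1/2}$. The map $(\varphi,\rho)\mapsto(\beta,v)$ has Jacobian
proportional to $\rho^{-d-3}$. By \eqref{e:lasso}, the density of $(\varphi,\rho)$
on $\R^d\times(0,\infty)$ is proportional to
\[
 \rho^{n+2\alpha-2}e^{-Q(\varphi,\rho)-\|\varphi\|_1},\qquad
 Q(\varphi,\rho)=\tfrac12|\rho\tilde y-X\varphi/\lambda|^2+\xi\rho^2 .
\]

(i) This density is log-concave, since $n+2\alpha\ge2$. Apply Pr\'ekopa--Leindler
to its restrictions to $S\times(0,\infty)$, $D\times(0,\infty)$, and
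$((1-\theta)S+\theta D)\times(0,\infty)$.

(ii) The quadratic form $Q$ is nonnegative. Substituting $(2\varphi,2\rho)$ for
$(\varphi,\rho)$ gives
\[
 \int\rho^{n+2\alpha-2}e^{-Q-\|\varphi\|_1/2}
 =2^N\int\rho^{n+2\alpha-2}e^{-4Q-\|\varphi\|_1}
 \le2^N\int\rho^{n+2\alpha-2}e^{-Q-\|\varphi\|_1}.
\]

(iii) Let $\delta=\|\varphi-\varphi'\|_1$ and
$\bar\varphi_j=\max(|\varphi_j|,|\varphi_j'|)$. By \eqref{e:ig},
\[
 K_\varphi\ge e^{\|\varphi\|_1-\|\bar\varphi\|_1}K_{\bar\varphi}
 \ge e^{-\delta}K_{\bar\varphi},
\]
and the same bound holds for $K_{\varphi'}$. Hence
$\TV(K_\varphi,K_{\varphi'})\le1-e^{-\delta}\le\delta$.
\end{proof}

The second lemma is a form of the isoperimetric inequality of Kannan, Lov\'asz,
and Simonovits \cite{KLS}. We prove it by a finite-distance version of Bobkov's
Brunn--Minkowski argument \cite{Bob}.

\begin{lemma}\label{l:iso}
Let $S,S'\subseteq\R^d$ be closed sets at $\ell_1$ distance at least $1/3$. If
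their masses $a=\mu(S)$ and $a'=\mu(S')$ satisfy $0<a\le a'$, then
$1-a-a'\ge a/(32(N+3))$.
\end{lemma}

\begin{proof}
Note that $a\le1/2$. Put
\[
 \ell=\log(1/a)>2/3,\qquad r=2(N+3)\ell,\qquad\theta=1/(8r)<1/4,
\]
and let $D$ be the closed $\ell_1$ ball of radius $r$ about the origin. By (ii) and
Markov's inequality, $\mu(D^c)\le2^Na^{N+3}\le a/4$. Thus
$\mu(D)^{-\theta}\le(1+a/3)^\theta\le1+\theta a/3$.

The sets $(1-\theta)S+\theta D$ and $(1-\theta)S'+\theta D$ are disjoint, because
$2r\theta=1/4<(1-\theta)/3$. Their masses sum to at most one, so (i) gives
\[
 a(1+\theta\ell)+a'\le a^{1-\theta}+a'^{\,1-\theta}
 \le\mu(D)^{-\theta}\le1+\theta a/3 .
\]
Hence $1-a-a'\ge\theta a(\ell-1/3)\ge\theta a\ell/2=a/(32(N+3))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lasso}]
We apply Cheeger's inequality to the latent chain $\tilde P=K^*K$. Fix a set $A$
with $p=\tpi(A)\in(0,1/2]$, and let $h(\varphi)=K_\varphi(A)$. Then
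$\int h\,d\mu=p$, and the flow out of $A$ is
\[
 F:=\int_A\tilde P(z,A^c)\,\tpi(dz)
 =\langle K\mathbf 1_A,K\mathbf 1_{A^c}\rangle=\int h(1-h)\,d\mu .
\]
By (iii), the sets $S_0=\{h\le1/3\}$ and $S_1=\{h\ge2/3\}$ are closed and at
$\ell_1$ distance at least $1/3$. Off $S_1$ we have $h\le3h(1-h)$, so
$p\le\mu(S_1)+3F$. In the same way, $p\le1-p\le\mu(S_0)+3F$.

Either $F\ge p/6$, or both sets have mass at least $p/2$. In the second case we
use Lemma~\ref{l:iso} and the fact that $h(1-h)\ge2/9$ outside $S_0\cup S_1$:
\[
 F\ge\frac29\big(1-\mu(S_0)-\mu(S_1)\big)\ge\frac p{288(N+3)} .
\]
In both cases $F\ge p/(288(N+3))$, so $\tilde P$ has spectral gap
$\gamma\ge c/(N+3)^2$.

On mean-zero functions, the positive semidefinite operators $K^*K$ and $P=KK^*$
have the same norm, namely $1-\gamma$. For $\eta$-warm $\nu$ it follows that
$\chi^2(\nu P^k\|\pi)\le e^{-2\gamma k}(\eta-1)$. This is at most $\epsilon^2$
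once $k\ge\gamma^{-1}\log(\eta/\epsilon)$, and then all three distances are at most
$\epsilon$. Rounding $k$ up affects only the constant if $\eta/\epsilon\ge3/2$.
Otherwise $\eta-1\le1/2$ and $\epsilon\ge2/3$, so $k=0$ suffices.
\end{proof}

\section{Conclusion and discussion}\label{s:end}

For ProbitDA and LogitDA, fast mixing follows from Lemma~\ref{l:hj} and a bound on
the divergence between two one-dimensional latent laws. Theorem~\ref{t:general}
asks nothing about the geometry of the latent space, so it can be tried on any
augmentation of a strongly log-concave posterior. We mention two questions that
remain.

\paragraph{LogitDA from specific starts.}
The lower bound in Theorem~\ref{t:chi} uses a start far out in the tail of the
posterior. It does not rule out the bound \eqref{e:LZ} in $\chi^2$ for a Gaussian
start centered at the mode.

\paragraph{The exponent for LassoDA.}
The square in Theorem~\ref{t:lasso} comes from Cheeger's inequality. We do not
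know whether the spectral gap is in fact at least $c/(n+d+\alpha)$.

\begin{thebibliography}{99}\small
\bibitem{AC} J.~H. Albert and S.~Chib. Bayesian analysis of binary and
polychotomous response data. \emph{J. Amer. Statist. Assoc.} 88 (1993).
\bibitem{AltC} J.~M. Altschuler and S.~Chewi. Shifted composition I: Harnack and
reverse transport inequalities. arXiv:2311.14520.
\bibitem{ALPW} C.~Andrieu, A.~Lee, S.~Power, and A.~Q. Wang. Explicit convergence
bounds for Metropolis Markov chains: isoperimetry, spectral gaps and profiles.
\emph{Ann. Appl. Probab.} 34 (2024).
\bibitem{ALZ} F.~Ascolani, H.~Lavenant, and G.~Zanella. Entropy contraction of the
Gibbs sampler under log-concavity. arXiv:2410.00858.
\bibitem{AZ} F.~Ascolani and G.~Zanella. Mixing times of data-augmentation Gibbs
samplers for high-dimensional probit regression. \emph{J. Mach. Learn. Res.} 27
(2026). arXiv:2505.14343.
\bibitem{BaGL} D.~Bakry, I.~Gentil, and M.~Ledoux. \emph{Analysis and Geometry of
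Markov Diffusion Operators}. Springer, 2014.
\bibitem{Bob} S.~G. Bobkov. Isoperimetric and analytic inequalities for
log-concave probability measures. \emph{Ann. Probab.} 27 (1999).
\bibitem{BGL} S.~G. Bobkov, I.~Gentil, and M.~Ledoux. Hypercontractivity of
Hamilton--Jacobi equations. \emph{J. Math. Pures Appl.} 80 (2001).
\bibitem{BL} S.~G. Bobkov and M.~Ledoux. From Brunn--Minkowski to Brascamp--Lieb
and to logarithmic Sobolev inequalities. \emph{Geom. Funct. Anal.} 10 (2000).
\bibitem{CCP} R.~Caprio, A.~Corenflos, and S.~Power. Wasserstein contraction of
coordinate ascent variational inference. arXiv:2605.30253.
\bibitem{CCSW} Y.~Chen, S.~Chewi, A.~Salim, and A.~Wibisono. Improved analysis for
a proximal algorithm for sampling. \emph{COLT}, 2022.
\bibitem{CDWY} Y.~Chen, R.~Dwivedi, M.~J. Wainwright, and B.~Yu. Fast mixing of
Metropolized Hamiltonian Monte Carlo: benefits of multi-step gradients.
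\emph{J. Mach. Learn. Res.} 21 (2020).
\bibitem{CH} H.~M. Choi and J.~P. Hobert. The Polya-Gamma Gibbs sampler for
Bayesian logistic regression is uniformly ergodic. \emph{Electron. J. Stat.} 7
(2013).
\bibitem{CQ} J.~Cui and Q.~Qin. Convergence analysis of data augmentation
algorithms in Bayesian lasso models with log-concave likelihoods.
arXiv:2512.20041.
\bibitem{Gar} R.~J. Gardner. The Brunn--Minkowski inequality. \emph{Bull. Amer.
Math. Soc.} 39 (2002).
\bibitem{GDK} A.~Goyal, G.~Deligiannidis, and N.~Kantas. Mixing time bounds for
the Gibbs sampler under isoperimetry. arXiv:2506.22258.
\bibitem{KLS} R.~Kannan, L.~Lov\'asz, and M.~Simonovits. Isoperimetric problems
for convex bodies and a localization lemma. \emph{Discrete Comput. Geom.} 13
(1995).
\bibitem{KH} K.~Khare and J.~P. Hobert. Geometric ergodicity of the Bayesian
lasso. \emph{Electron. J. Stat.} 7 (2013).
\bibitem{LS} G.~F. Lawler and A.~D. Sokal. Bounds on the $L^2$ spectrum for Markov
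chains and Markov processes: a generalization of Cheeger's inequality.
\emph{Trans. Amer. Math. Soc.} 309 (1988).
\bibitem{LZ} H.~Lee and K.~Zhang. Fast mixing of data augmentation algorithms:
Bayesian probit, logit, and lasso regression. arXiv:2412.07999.
\bibitem{Mau} B.~Maurey. Some deviation inequalities. \emph{Geom. Funct. Anal.} 1
(1991).
\bibitem{Mil} E.~Milman. Properties of isoperimetric, functional and
transport-entropy inequalities via concentration. \emph{Probab. Theory Related
Fields} 152 (2012).
\bibitem{PC} T.~Park and G.~Casella. The Bayesian lasso. \emph{J. Amer. Statist.
Assoc.} 103 (2008).
\bibitem{PSW} N.~G. Polson, J.~G. Scott, and J.~Windle. Bayesian inference for
logistic models using P\'olya--Gamma latent variables. \emph{J. Amer. Statist.
Assoc.} 108 (2013).
\bibitem{RSKZ} B.~Rajaratnam, D.~Sparks, K.~Khare, and L.~Zhang. Uncertainty
quantification for modern high-dimensional regression via scalable Bayesian
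methods. \emph{J. Comput. Graph. Statist.} 28 (2019).
\bibitem{RH} V.~Roy and J.~P. Hobert. Convergence rates and asymptotic standard
errors for Markov chain Monte Carlo algorithms for Bayesian probit regression.
\emph{J. R. Stat. Soc. Ser. B} 69 (2007).
\bibitem{W97} F.-Y. Wang. Logarithmic Sobolev inequalities on noncompact
Riemannian manifolds. \emph{Probab. Theory Related Fields} 109 (1997).
\bibitem{W10} F.-Y. Wang. Harnack inequalities on manifolds with boundary and
applications. \emph{J. Math. Pures Appl.} 94 (2010).
\end{thebibliography}

\appendix
\section{LogitDA in $\chi^2$ divergence}\label{s:chi}

Both parts of Theorem~\ref{t:chi} reflect the exponential tail of the
P\'olya--Gamma law. By its definition in \cite{PSW}, $\PG(1,\psi)$ is the law of
\begin{equation}\label{e:series}
 \sum_{j\ge1}\frac{E_j}{c_j},\qquad c_j=2\pi^2(j-\tfrac12)^2+\frac{\psi^2}2,
\end{equation}
where the $E_j$ are independent standard exponential variables.

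\subsection{Proof of Theorem~\ref{t:chi}(b)}

The idea is that one large value of $z$ holds $\beta$ near the origin. Such a value
has exponentially small probability, whereas the posterior mass near the origin can
be as small as a Gaussian tail.

Let $T=\sqrt{2\log\eta/\kappa}\ge5$. Take $n=d=1$, $X=1$, $y=1$, $B=\kappa$, and
$b=\kappa(T-1/2)$. Let $A=[-2,2]$. In this model,
\[
 \beta\mid z\sim\mathcal N(T/s,\,1/s),\qquad s=z+1/\kappa .
\]

\paragraph{Staying in $A$.}
For $\beta\in A$ we have $c_1<7$, so \eqref{e:series} gives
$K_\beta(z\ge T)\ge e^{-7T}$. When $z\ge T$, the next parameter has mean in
$(0,1)$ and variance at most $1/5$. By Chebyshev's inequality it lies in $A$ with
probability at least $4/5$. Hence
\begin{equation}\label{e:stay}
 P(\beta,A)\ge e^{-8T}\qquad\text{for all }\beta\in A .
\end{equation}

\paragraph{The mass of $A$.}
The posterior is $l(\beta)\,\mathcal N(b,\kappa)(d\beta)/Z$, where $1/2\le Z\le1$
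because $b\ge0$. Since $b-2\ge\kappa T/2$,
\[
 \pi(A)\le2\Phi\big(-(b-2)/\sqrt\kappa\,\big)
 \le e^{-(b-2)^2/(2\kappa)}\le e^{-\kappa T^2/8}.
\]
On $[0,2]$ we have $l\ge1/2$ and $|\beta-b|\le b$. Therefore
\[
 \pi(A)\ge(2\pi\kappa)^{-1/2}e^{-b^2/(2\kappa)}\ge e^{-\kappa T^2/2}=1/\eta,
\]
where the second step uses $\kappa(T/2-1/8)\ge2\kappa\ge\frac12\log(2\pi\kappa)$.

\paragraph{Conclusion.}
The law $\nu=\pi(\cdot\mid A)$ is thus $\eta$-warm. By Cauchy--Schwarz and
\eqref{e:stay},
\[
 1+\chi^2(\nu P^k\|\pi)\ge\frac{\nu P^k(A)^2}{\pi(A)}
 \ge e^{\kappa T^2/8-16kT}.
\]
For $k\le\kappa T/256$, the right side is at least $e^{\kappa T^2/16}>2$. Hence
$t^{\chi^2}(\eta,\epsilon)>\kappa T/256\ge\sqrt{\kappa\log\eta}/200$.\qed

\begin{remark}
Centering the prior does not restore \eqref{e:LZ}. Take $d=1$, $b=0$, $B=1$, all
$y_i=1$, $x_1=1$, and $x_i=(n-1)^{-1/2}$ for $i\ge2$. Then $\kappa=2$. With
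$T=(1+\sqrt{n-1})/2$, the law of $\beta$ given $z$ is $\mathcal N(T/s,1/s)$, where
$s=1+\sum_ix_i^2z_i\ge z_1$. So \eqref{e:stay} still holds for $T\ge5$. The
potential $V$ of the posterior has $V'(0)=-T$ and $1\le V''\le3/2$. Its mode
therefore lies in $[2T/3,T]$, and $\log(1/\pi(A))$ is of order $T^2$ for large
$n$. The last step above then gives a mixing time of at least $c\sqrt{\log\eta}$
for $\eta=1/\pi(A)$.
\end{remark}

\subsection{Proof of Theorem~\ref{t:chi}(a)}

Normalize as in Section~\ref{s:binary}. We use the Bakry--\'Emery logarithmic
Sobolev inequality \cite[Corollary 5.7.2]{BaGL}: for $\pi$ as in
Theorem~\ref{t:general} and bounded $h\in C^1$,
\[
 \int h^2\log\frac{h^2}{\|h\|_2^2}\,d\pi\le2\int|\nabla h|^2\,d\pi .
\]
If $h$ is a probability density with respect to $\pi$, Jensen's inequality under
$h\pi$ gives $\int h^2\log h\,d\pi\ge\|h\|_2^2\log\|h\|_2^2$. For such $h$,
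therefore,
\begin{equation}\label{e:nash}
 \|h\|_2^2\log\|h\|_2^2\le2\int|\nabla h|^2\,d\pi .
\end{equation}

\paragraph{Exponential moments of the score.}
By \eqref{e:pg}, the score $\partial_\psi\log(dq_\psi/dq_0)$ equals
$-\psi(z-m(\psi))$. By \eqref{e:series}, under $q_\psi$ it has the law of
$-\sum_ja_j(E_j-1)$, where $a_j=\psi/c_j$. We have $|a_j|\le1/2$ and
$\sum_ja_j^2\le2\sum_j1/c_j=2m(\psi)\le1/2$. For $|u|\le1/2$,
\[
 \log\E e^{-u(E_j-1)}=u-\log(1+u)\le u^2 .
\]
So the logarithmic moment generating function of the score at $\theta$ is at most
$\theta^2/2$ for $|\theta|\le1$. Let $S=\nabla_\beta\log(dK_\beta/dK_0)$. By
independence of the coordinates,
\begin{equation}\label{e:mgf}
 \log\int e^{\langle w,S\rangle}\,dK_\beta\le\tfrac12|Xw|^2\le\tfrac\kappa2|w|^2
 \qquad\text{whenever }|w|\le\kappa^{-1/2}.
\end{equation}

\paragraph{One step.}
Let $\nu$ be $\eta$-warm and put $r_k=\Ren(\nu P^k\|\pi)$. Let $g\le\eta$ be the
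density of $\nu P^kK$, and let $h=Kg>0$ be the density of $\nu P^{k+1}$. Since $g$
is bounded, \eqref{e:pg} justifies differentiating under the integral. This gives
$\nabla\log h(\beta)=\int S\,d\sigma$, where $\sigma=gK_\beta/h(\beta)$. Also,
$\KL(\sigma\|K_\beta)\le\Ren(\sigma\|K_\beta)=\log(K(g^2)/h^2)(\beta)$.

Put $u=|\nabla\log h(\beta)|/\sqrt\kappa$. By \eqref{e:gibbs} and \eqref{e:mgf},
\[
 \log\frac{K(g^2)}{h^2}(\beta)
 \ge\sup_{|w|\le\kappa^{-1/2}}
 \Big(\langle w,\nabla\log h(\beta)\rangle-\frac\kappa2|w|^2\Big)
 =\int_0^u\min(s,1)\,ds\ge\log\cosh u .
\]
The function $s\mapsto\cosh\sqrt s$ is convex and increasing. Jensen's inequality
under $h^2\pi/\|h\|_2^2$, followed by \eqref{e:nash}, gives
\[
 \|g\|_2^2\ge\int h^2\cosh\frac{|\nabla h|}{\sqrt\kappa\,h}\,d\pi
 \ge\|h\|_2^2\cosh\sqrt{\frac{\int|\nabla h|^2\,d\pi}{\kappa\|h\|_2^2}}
 \ge\|h\|_2^2\cosh\sqrt{\frac{\log\|h\|_2^2}{2\kappa}} .
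\]
Now $\log\|g\|_2^2\le r_k$ by data processing, $\log\|h\|_2^2=r_{k+1}$, and
$\log\cosh u\ge\frac13\min(u,u^2)$. Hence
\begin{equation}\label{e:rec}
 r_k-r_{k+1}\ge\frac13\min\Big(\sqrt{\frac{r_{k+1}}{2\kappa}},\,
 \frac{r_{k+1}}{2\kappa}\Big).
\end{equation}

\paragraph{Iteration.}
Suppose that $r_k\le s$. By \eqref{e:rec}, each later step that ends above $s/2$
lowers the divergence by at least $\frac13\min(\sqrt{s/(4\kappa)},s/(4\kappa))$.
The level $s/2$ is therefore reached within $1+6\kappa+3\sqrt{\kappa s}$ steps.
Apply this with $s=2^{-j}\log\eta$ for $0\le j<J=\lceil\Lambda/\log2\rceil$. After
at most
\[
 (1+6\kappa)J+11\sqrt{\kappa\log\eta}
\]
steps we have $r_k\le\epsilon/2$, and hence $\chi^2(\nu P^k\|\pi)\le\epsilon$.
Since $\Lambda\ge\log2$, we have $J\le3\Lambda$, which completes the proof.\qed

\end{document}
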